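# A short proof of Green's theorem on the nil Temperley–Lieb algebra of type affine C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green proved that the nil Temperley–Lieb algebra of type affine $C$ acts faithfully on particle configurations, is free of rank $4^n$ over its centre $k[Q]$, and becomes a full matrix algebra when $Q$ is inverted. He deduced a classification of modules. We prove all of these results directly from the presentation, with three short lemmas about words. The proof uses no heaps and no Coxeter group theory.

## 1. The theorem

Let $k$ be a field and $n\ge 2$. Let $T=T(n)$ be the unital $k$-algebra with generators $u_0,\dots,u_n$ and relations

$$
\begin{aligned}
u_iu_j&=u_ju_i &&(|i-j|>1), &&\text{(R1)}\\
u_i^2&=0 &&(0\le i\le n), &&\text{(R2)}\\
u_iu_{i\pm1}u_i&=0 &&(0<i<n). &&\text{(R3)}
\end{aligned}
$$

This is the algebra of [G, Definition 2.1]. Its *trivial module* is $k$ with every $u_i$ acting as zero.

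Put $R=k[q]$ and $L=k[q,q^{-1}]$. A *configuration* is a vector $\lambda\in\{0,1\}^n$. Its site $j$ is *full* (holds a particle) if $\lambda_j=1$, and *empty* if $\lambda_j=0$. Let $M$ be the free $R$-module on the configurations. The generators act $R$-linearly on $M$ as follows.

> The generator $u_i$ fills site $i$ (if $i>0$) and empties site $i+1$ (if $i<n$). It gives $0$ if the site to be filled is already full or the site to be emptied is already empty. In addition, $u_0$ multiplies by $q$.

This is Green's module $M_q(n)$, with $1,0$ written for $+,-$. We check the relations in Section 2.

**Theorem** (Green [G, Theorems 2.4, 2.5, 2.6 and 2.8]).

**(A)** $T$ acts faithfully on $M$ and on $L\otimes_RM$.

**(B)** There is an element $Q\in T$ that acts on $M$ as multiplication by $q$. The centre of $T$ is $k[Q]$, and $T$ is a free $k[Q]$-module of rank $4^n$.

**(C)** $T[Q^{-1}]\cong\operatorname{Mat}_{2^n}(L)$ as $L$-algebras, where $q$ acts as $Q$.

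**(D)** Let $k$ be algebraically closed. For $c\in k^\times$ and $m\ge1$, put $M_{c,m}=M\otimes_RR/((q-c)^m)$.

1. $M_{c,m}$ is indecomposable of dimension $2^nm$. It is simple if and only if $m=1$.
2. Every finite-dimensional indecomposable $T$-module on which $Q$ acts invertibly is isomorphic to exactly one $M_{c,m}$.
3. Every finite-dimensional simple $T$-module is trivial or is isomorphic to exactly one $M_{c,1}$.

### Previous work

The only earlier proof I know is Green's. It occupies Sections 3–7 of [G] and has about forty intermediate results. Green relates nonzero monomials to minuscule elements of an affine Weyl group. His key step, Theorem 4.13, embeds the heap of each such element as a convex subheap of an infinite heap, using rank functions and a local criterion for convexity. He then identifies $L\otimes_RM$ with the span of the proper ideals of that heap, using the theory of full heaps. Further heap arguments show that $Q$ is central and give a multiplication rule for monomials of full support, from which the matrix algebra is built.

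In type affine $A$, the corresponding faithfulness theorem is in Korff–Stroppel [KS, Proposition 9.1]. Benkart and Meinel [BM] gave a self-contained proof through a normal form for monomials, and determined the centre.

### What is new

The contribution of this note is the proof, which makes two simplifications.

- Whether a monomial kills a configuration can be decided one site at a time, and the conditions at different sites are independent. A configuration that survives can therefore be read off from the monomial. This removes the need for the convex embedding theorem and the heap model of $M$. No normal form is needed either.
- Faithfulness and two explicit families of words give
$$q^{n+1}\operatorname{Mat}_{2^n}(R)\subseteq T\subseteq\operatorname{Mat}_{2^n}(R).$$
Parts (B)–(D) follow from these inclusions, with no commutation computation for $Q$ and no multiplication rule.

Several ingredients have precedents. Lemma 1 is essentially [G, Proposition 3.3(i)], and the same minimal-factor argument appears in type affine $A$ in [BJN]. If configurations are viewed as orientations of a path, the site rule and Lemma 2 become familiar facts about sink-to-source sequences; see [KP], [S, §2] and [EE]. The element $Q$ is Green's, as is the comparison of coefficients that finishes (A). Monomials that project onto one configuration are also used in [BM].

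All of these are proved below. The proof of the theorem quotes only textbook algebra: submodules of free modules over a principal ideal domain, exactness of localization, modules over a matrix ring, Jordan form and Schur's lemma.

## 2. Faithfulness

A *word* is a finite sequence $w=i_1\cdots i_r$ of letters from $\{0,\dots,n\}$. A *factor* is a block of consecutive letters. Put $u_w=u_{i_1}\cdots u_{i_r}$, and let $|w|_i$ be the number of occurrences of $i$ in $w$. Letters $i,j$ are *neighbours* if $|i-j|=1$. A *commutation* replaces a factor $ij$ by $ji$, where $|i-j|>1$.

For $1\le j\le n$, let $w^{(j)}$ be the word obtained from $w$ by deleting all letters other than $j-1$ and $j$. Call $w$ *alternating* if no $w^{(j)}$ has two equal consecutive letters.

Write $w\lambda$ for the result of applying the operators of Section 1 to $\lambda$, rightmost letter first. Site $j$ is tested or changed by only two letters: $j$ fills it and $j-1$ empties it. The result is nonzero exactly when, at each site, fillings and emptyings take turns, starting with the one that $\lambda$ permits. This gives the following rule.

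**Site rule.** *We have $w\lambda\ne0$ if and only if $w$ is alternating and, for every $j$ with $w^{(j)}$ nonempty,*

$$
\lambda_j=\begin{cases}0&\text{if the rightmost letter of }w^{(j)}\text{ is }j,\\ 1&\text{if the rightmost letter of }w^{(j)}\text{ is }j-1.\end{cases}\tag{1}
$$

*In that case*

$$
w\lambda=q^{|w|_0}\mu,\qquad\text{where}\quad \mu_j=\lambda_j+|w|_j-|w|_{j-1}.\tag{2}
$$

Condition (1) prescribes each coordinate of $\lambda$ at most once, so it can always be met. Hence **a word acts as a nonzero operator if and only if it is alternating.**

For example, let $n=3$ and $w=0210$. Then $w^{(1)}=010$, $w^{(2)}=21$ and $w^{(3)}=2$. Condition (1) gives $\lambda=(1,1,1)$, and $w\lambda=q^2(0,1,0)$.

The rule also shows that $M$ is a $T$-module. A commutation changes no $w^{(j)}$ and no $|w|_i$, so (R1) holds. The words in (R2) and (R3) are not alternating, so they act as zero.

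**Lemma 1.** *If $w$ is not alternating, then $u_w=0$ in $T$.*

*Proof.* Call a factor $i\,x\,i$ *bad* if some neighbour of the letter $i$ is missing from the word $x$. Since $w$ is not alternating, it has a bad factor. Take a shortest one, $i\,x\,i$, with the neighbour $j$ missing from $x$. By minimality, $x$ does not contain $i$.

If $x$ contains no neighbour of $i$, then $u_iu_xu_i=u_xu_i^2=0$.

Otherwise $i$ has a second neighbour $j'$, so $0<i<n$, and $j'$ occurs in $x$. It occurs only once, since two occurrences would have no $i$ between them and would give a shorter bad factor. Write $x=y\,j'z$. Then $u_i$ commutes with $u_y$ and $u_z$, and so
$$u_iu_xu_i=u_y\,(u_iu_{j'}u_i)\,u_z=0.\qquad\square$$

**Lemma 2.** *If $v\lambda=w\lambda\ne0$ for some configuration $\lambda$, then $v$ and $w$ differ by commutations. In particular, $u_v=u_w$.*

*Proof.* By (2), we have $|v|_0=|w|_0$ and $|v|_j-|v|_{j-1}=|w|_j-|w|_{j-1}$ for $1\le j\le n$. So every letter occurs equally often in $v$ and $w$. We use induction on their common length, the case of length zero being trivial.

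Write $v=v'i$ and $w=x\,i\,y$, where $y$ does not contain $i$. If $y$ contained a neighbour of $i$, then for some $j\in\{i,i+1\}$ the words $v^{(j)}$ and $w^{(j)}$ would have different rightmost letters, contradicting (1). So commutations turn $w$ into $xy\,i$.

The letter $i$ sends $\lambda$ to $q^e\lambda'$ for some configuration $\lambda'$ and some $e\in\{0,1\}$. Cancelling $q^e$ gives $v'\lambda'=(xy)\lambda'\neq0$. By induction, $v'$ and $xy$ differ by commutations. $\square$

**Proof of (A).** Let $\mathcal B$ be the set of distinct nonzero elements of $T$ of the form $u_w$. It spans $T$. Suppose that a finite sum $\sum_{b\in\mathcal B}a_bb$, with $a_b\in k$, acts as zero on $M$.

Fix $b\in\mathcal B$. By Lemma 1, $b$ comes from an alternating word, so $b\lambda=q^d\mu$ for some $\lambda,\mu,d$. By Lemma 2, every other element of $\mathcal B$ sends $\lambda$ to zero or to a different member of the $k$-basis $\{q^e\nu\}$ of $M$. Apply the sum to $\lambda$ and take the coefficient of $q^d\mu$. This gives $a_b=0$.

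So $\mathcal B$ is a basis of $T$, and $M$ is faithful. The module $L\otimes_RM$ contains $M$, so it is faithful too. $\square$

## 3. The centre and the localization

By (A), we may regard $T$ as a $k$-subalgebra of $\operatorname{End}_R(M)=\operatorname{Mat}_{2^n}(R)$. Let $I$ be the identity matrix. Let $E_{\mu\lambda}$ be the matrix unit that sends $\lambda$ to $\mu$ and kills the other configurations.

**Lemma 3.** *$T$ contains $Q:=qI$, and*
$$
q^{n+1}\operatorname{Mat}_{2^n}(R)\subseteq T\subseteq\operatorname{Mat}_{2^n}(R).\tag{3}
$$

*Proof.* Given $\lambda$, build a word $c_\lambda$ as follows. Start with the letter $0$. For $j=1,\dots,n$ in turn, attach $j$ at the right end if $\lambda_j=0$, and at the left end if $\lambda_j=1$. Each letter occurs once, so $c_\lambda$ is alternating, and $\lambda$ is the only configuration satisfying (1). By (2), $u_{c_\lambda}=qE_{\lambda\lambda}$. Hence
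$$Q=\sum_\lambda u_{c_\lambda}\in T,$$
and $T$ is an $R$-subalgebra of $\operatorname{Mat}_{2^n}(R)$.

If sites $1,\dots,j-1$ are empty and site $j$ is full, the word $0\,1\cdots(j-1)$ removes the particle at site $j$ and multiplies by $q$. If sites $j,\dots,n$ are empty, the word $j\,(j+1)\cdots n$ inserts a particle at site $j$.

Given $\lambda$ and $\mu$, remove the particles of $\lambda$, leftmost first, and then insert those of $\mu$, leftmost first. This gives a word $w$ with $w\lambda=q^d\mu$, where $d\le n$ is the number of particles of $\lambda$. Therefore
$$q^{n+1}E_{\mu\lambda}=Q^{n-d}u_wu_{c_\lambda}\in T.\qquad\square$$

**Proof of (B).** The elements of $k[Q]=RI$ are scalar matrices, so they are central. Conversely, by (3), a central element of $T$ commutes with every $q^{n+1}E_{\mu\lambda}$. It therefore commutes with every $E_{\mu\lambda}$, and so lies in $RI$.

By (3), the $R$-module $T$ lies between two free modules of rank $4^n$. Since $R$ is a principal ideal domain, $T$ is free of rank $4^n$. $\square$

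**Proof of (C).** Since $Q$ is central, $T[Q^{-1}]=L\otimes_RT$. Localization preserves inclusions, and inverting $q$ turns both outer terms of (3) into $\operatorname{Mat}_{2^n}(L)$. $\square$

## 4. Modules

**Proof of (D).** By (C), a $T$-module on which $Q$ acts invertibly is the same thing as a $\operatorname{Mat}_{2^n}(L)$-module. The functor
$$N\longmapsto L^{2^n}\otimes_LN=M\otimes_RN$$
is the standard equivalence from $L$-modules to $\operatorname{Mat}_{2^n}(L)$-modules. It multiplies dimensions by $2^n$.

A finite-dimensional $L$-module is a vector space with an invertible operator $q$. By Jordan form, the indecomposable ones are the modules $R/((q-c)^m)$ with $c\ne0$ and $m\ge1$. They are pairwise non-isomorphic, and they are simple exactly when $m=1$. This proves statements 1 and 2.

For statement 3, it remains to treat a simple module $V$ on which $Q$ is not invertible. Since $Q$ is central, Schur's lemma gives $QV=0$.

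The relations are homogeneous, so $T$ is graded by word length, and $Q$ is homogeneous of degree $n+1$. Thus $T/QT$ is graded, and by (B) it has finite dimension $4^n$. The ideal $J=(u_0,\dots,u_n)$ therefore has nilpotent image in $T/QT$. Hence $JV\ne V$, so $JV=0$ by simplicity. Thus $V$ is a simple module over $T/J=k$, which means it is trivial. $\square$

This completes the proof of the theorem.

## 5. Complements

Nothing in this section is needed above. The first two items recover the auxiliary statements [G, Theorem 5.11(i), (iii)].

**The basis is indexed by minuscule elements.** Let $W$ be the Coxeter group of type affine $C_n$. By [G, Definition 3.2], an element of $W$ is *minuscule* if it has a reduced word with the following property. Between consecutive occurrences of a letter $i$, there are exactly two occurrences of neighbours of $i$ if $0<i<n$, and exactly one if $i\in\{0,n\}$.

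Alternating words have this property. In any other word, the shortest bad factor in Lemma 1 violates it.

Tits' solution of the word problem [BB, Theorem 3.3.1] says two things. Braid moves produce a factor $ii$ in any non-reduced word, and they connect any two reduced words of the same element. An alternating word contains none of the factors in (R2) and (R3). So the only braid moves that apply to it are commutations, and these preserve alternation. Hence alternating words are reduced, and their commutation classes correspond bijectively to the minuscule elements. By Section 2, these classes also correspond bijectively to the basis $\mathcal B$.

**Wildness.** Green's argument for this is already short. Since $Q\in J^2$, both $T$ and $T/QT$ map onto $k[x,y,z]/(x,y,z)^2$, by sending $u_0,u_1,u_2$ to $x,y,z$ and the other generators to zero. That algebra is a standard example of wild representation type, so $T$ and $T/QT$ are wild.

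**Other coefficients.** The proofs of (A), of (C), of the inclusions (3) and of the description of the centre never divide by an element of $k$. They hold unchanged over any nonzero commutative ring $k$.
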